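\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\def\BB{\mathcal{B}}
\def\ZZ{\mathcal{Z}}
\def\Fs{\mathscr{F}}
\def\Fb{\mathbf{F}}
\def\R{\mathbb{R}}
\def\ph{\varphi}
\def\op{\mathrm{op}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{}

\title{\bf Eigenfunctions, relabelings,\\ and limits of Banach space valued graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Kunszenti-Kov\'acs, Lov\'asz and
Szegedy that a sequence of Banach space valued graphons with bounded
moments and convergent homomorphism densities has a limit graphon. We
relabel the points of the unit interval so that the eigenfunctions
converge, and then take a weak limit. The proof uses no partitions or
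martingales, and along a subsequence it gives convergence in the
operator norm.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this note is to simplify the construction of limit
objects for graphs with unbounded edge decorations. Lov\'asz and Szegedy
\cite{LSz1} constructed the limit of a convergent sequence of dense
simple graphs from nested regularity partitions and the Martingale
Convergence Theorem. This method was extended to compact decorations in
\cite{LSz8}, and to real valued $L^p$ kernels by Borgs, Chayes, Cohn and
Zhao \cite{BCCZ}.

Kunszenti-Kov\'acs, Lov\'asz and Szegedy \cite[Theorem 3.7]{KLS} proved
that limits exist for unbounded graphons with values in the dual of a
separable Banach space, and derived a limit theory for multigraphs.
Recently Otsuka \cite{Ots}, starting from their theorem, studied the
Banach spaces that admit Bochner measurable limits. The only proof of
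the theorem that we have found in the literature is the original one. It
develops regularity and counting lemmas for a new norm, the jumble norm,
and aligns the nested partitions of the different graphons. It then
passes to the limit twice: first for stepfunctions, where classes of
vanishing measure need separate care, and then along a martingale.

For bounded real valued graphons other constructions are known. Elek and
Szegedy \cite{ESz} use measure theory on ultraproducts. Diaconis and
Janson \cite{DJ} and Austin \cite{Aus} relate the limit to the
Aldous--Hoover representation theorem. Dole\v{z}al and Hladk\'y
\cite{DH} obtain it as a weak limit of relabeled graphons, selected by
minimizing an entropy over relabelings and subsequences.

Let us outline our argument. As in \cite{DH}, the limit is a weak limit
of relabeled graphons, but we choose the relabelings directly: we sort
the points of $[0,1]$ according to the values of the eigenfunctions.
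After this, the eigenfunctions converge along a subsequence, and so does
each term of the spectral expansions. The $r$-th eigenvalue is uniformly
$O(1/\sqrt r)$, so the kernels converge in the operator norm. This
eigenvalue bound takes the place of the Regularity Lemma. For the
operator norm the Counting Lemma is immediate, even for unbounded
kernels. The Banach space plays no part in the approximation: we never
need the truncated expansions to be Banach space valued, or to inherit
the moment bounds.

The closest earlier argument is due to Szegedy \cite{Sz}, who described
the convergence of bounded kernels in terms of their spectral
truncations. Our splitting of the expansion into a head and a tail, and
the bounded case of the eigenfunction estimate \eqref{EQ:EIG}, appear
there (see Proposition 1.1 and Lemma 1.4 in the arXiv version). That
paper takes the compactness of the space of graphons from \cite{LSz3} as
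an input. Our point is that the necessary relabelings come directly from
Skorokhod's representation \cite{Sko}, applied jointly to the
eigenfunctions and the identity map. Limits of joint distributions of
functions are also the basis of the operator limit theory of Backhausz
and Szegedy \cite{BSz}.

Beyond basic integration theory, we use four textbook facts: the
spectral theorem for symmetric $L^2$ kernels, weak compactness in $L^2$,
Helly's selection theorem for monotone functions, and the fact that
every nonempty compact metrizable space is a continuous image of the
Cantor set. We use no result from graph limit theory, and we prove the
case of Skorokhod's theorem that we need.

\section{Graphons and kernel operators}

\subsection{Decorations and densities}

We use the setting of \cite{KLS}. Let $\BB$ be a real separable Banach
space with dual $\ZZ$. A subset of $\BB$ is {\it generating} if its
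linear span is dense. By a {\it kernel} we mean a symmetric real
function in $L^2([0,1]^2)$.

A {\it $\ZZ$-graphon} is a symmetric function $W:[0,1]^2\to\ZZ$ such
that $\langle b,W\rangle$ is measurable for every $b\in\BB$, and
\[
\|W\|_p=\Bigl(\int_{[0,1]^2}\|W(x,y)\|_\ZZ^p\,dx\,dy\Bigr)^{1/p}<\infty
\qquad(1\le p<\infty).
\]
(The integrand is measurable because $\BB$ is separable.)

Let $F$ be a simple graph on $\{1,\dots,k\}$ with $l$ edges. Graphs
without edges have density $1$, so we assume that $l\ge1$. For a family
$w=(w_e)_{e\in E(F)}$ of kernels in $L^l$, put
\[
t(F,w)=\int_{[0,1]^k}\prod_{ij\in E(F)}w_{ij}(x_i,x_j)\,dx.
\]
For $\Fs\subseteq\BB$, an {\it $\Fs$-decorated graph} is a pair
$\Fb=(F,f)$ with $f:E(F)\to\Fs$. Its {\it homomorphism density} in $W$
is $t(\Fb,W)=t(F,w)$, where $w_e=\langle f_e,W\rangle$. This is
multilinear in the decorations $f_e$, and by H\"older's Inequality,
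\begin{equation}\label{EQ:HOLD}
|t(\Fb,W)|\le\|W\|_l^l\prod_{e\in E(F)}\|f_e\|_\BB.
\end{equation}

\subsection{The operator norm}

Write $(a\otimes b)(x,y)=a(x)b(y)$. The {\it operator norm} of a kernel
$u$ is
\[
\|u\|_\op=\sup_{\|a\|_2=\|b\|_2=1}
\Bigl|\int_{[0,1]^2}u\cdot(a\otimes b)\Bigr|\le\|u\|_2.
\]
By the spectral theorem, $u$ has an expansion
\begin{equation}\label{EQ:SPEC}
u=\sum_{j=1}^\infty\lambda_j\,\psi_j\otimes\psi_j,
\qquad|\lambda_1|\ge|\lambda_2|\ge\cdots,
\end{equation}
convergent in $L^2$, where the $\psi_j$ are orthonormal real Borel
functions. (If the rank is finite, we add terms with $\lambda_j=0$.)

Every such expansion satisfies two estimates. First,
$\sum_j\lambda_j^2=\|u\|_2^2$, and so
\begin{equation}\label{EQ:TAIL}
\Bigl\|\sum_{j>r}\lambda_j\,\psi_j\otimes\psi_j\Bigr\|_\op
=|\lambda_{r+1}|\le\frac{\|u\|_2}{\sqrt r}.
\end{equation}
Second, $\lambda_j\psi_j(x)=\int u(x,y)\psi_j(y)\,dy$ for almost all
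$x$. For $p\ge2$ this gives
$|\lambda_j\psi_j(x)|\le\|u(x,\cdot)\|_2\le\|u(x,\cdot)\|_p$, and so
\begin{equation}\label{EQ:EIG}
\|\lambda_j\psi_j\|_p\le\|u\|_p.
\end{equation}

\subsection{Counting in the operator norm}

We change one edge at a time, as in \cite{LSz1}.

\begin{lemma}[\bf Counting Lemma]\label{LEM:COUNT}
Let $F$ be a simple graph with $l$ edges, and let $u_e,w_e$
$(e\in E(F))$ be kernels with $L^{2l}$-norm at most $M$. Then
\[
|t(F,u)-t(F,w)|\le M^{l-1}\sum_{e\in E(F)}\|u_e-w_e\|_\op.
\]
\end{lemma}

\begin{proof}
By telescoping, we may assume that $u$ and $w$ differ on the edge $12$
only. Let $d=u_{12}-w_{12}$, and let $P$ be the product of the factors
belonging to the other edges. H\"older's Inequality gives
$\|P\|_2\le M^{l-1}$. As $F$ is simple, no factor of $P$ involves both
$x_1$ and $x_2$. So for fixed $z=(x_3,\dots,x_k)$, the function
$P_z=P(\cdot,\cdot,z)$ has the form $a\otimes b$. Since
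$\|a\otimes b\|_2=\|a\|_2\|b\|_2$, we get
\[
|t(F,u)-t(F,w)|=\Bigl|\int d(x_1,x_2)P(x)\,dx\Bigr|
\le\|d\|_\op\int\|P_z\|_2\,dz\le\|d\|_\op\|P\|_2.\qedhere
\]
\end{proof}

\section{Limits of graphon sequences}

Throughout this section, $\Fs$ is a countable generating subset of
$\BB$.

\subsection{Weak limits}

The first lemma is a standard weak compactness argument for functions
with values in a dual space.

\begin{lemma}\label{LEM:WEAK}
Let $W_n$ be $\ZZ$-graphons with $\|W_n\|_p\le c_p$ for all $n$ and
$1\le p<\infty$. Then there is a $\ZZ$-graphon $W$ with the same bounds
such that, along a subsequence,
$\langle f,W_n\rangle\to\langle f,W\rangle$ weakly in $L^2$ for every
$f\in\Fs$.
\end{lemma}

\begin{proof}
Let $D$ be the rational linear span of $\Fs$; it is countable and dense
in $\BB$. By diagonal selection, there is a subsequence along which
$\|W_n(\cdot,\cdot)\|_\ZZ\to h$ and $\langle f,W_n\rangle\to w_f$
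$(f\in D)$ weakly in $L^2$. We take representatives of these limits that
are finite and symmetric everywhere. The sets $\{u:\|u\|_p\le c_p\}$ and
$\{u:u\ge0\}$ are convex and closed in $L^2$, hence weakly closed. Thus
$\|h\|_p\le c_p$, and the countably many relations
\[
w_{f+g}=w_f+w_g,\qquad \|f\|_\BB\,h\pm w_f\ge0\qquad(f,g\in D)
\]
hold outside a single symmetric null set $N$.

For $(x,y)\notin N$, the map $f\mapsto w_f(x,y)$ therefore extends
uniquely to a functional $W(x,y)\in\ZZ$, whose norm is at most $h(x,y)$.
Put $W=0$ on $N$. Then $W$ is symmetric. For $b\in\BB$, the function
$\langle b,W\rangle$ is a pointwise limit of a sequence of functions
$\langle f,W\rangle$ with $f\in D$, so it is measurable. Finally,
$\|W\|_p\le\|h\|_p\le c_p$.
\end{proof}

\subsection{Relabelings}

A {\it relabeling} is a measure preserving Borel map
$\ph:[0,1]\to[0,1]$, not necessarily invertible. For a kernel or
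$\ZZ$-graphon $W$, put $W^\ph(x,y)=W(\ph(x),\ph(y))$. Applying $\ph$ in
every coordinate preserves the measure on $[0,1]^k$, so $W^\ph$ has the
same $L^p$-norms and the same densities as $W$.

The next lemma says that countably many sequences of functions can be
made convergent by relabeling. The first paragraph of its proof is the
compact case of the theorems of Prokhorov and Skorokhod, obtained by a
known reduction to the Cantor set (cf.\ \cite[Section 8.5]{Bog}).

\begin{lemma}\label{LEM:SORT}
Let $I$ be a countable set, and let $g_{n,i}:[0,1]\to\R$
$(n\ge1,\ i\in I)$ be Borel functions. Then there are relabelings
$\ph_n$ such that, along a subsequence, $g_{n,i}\circ\ph_n$ converges
almost everywhere in $[-\infty,\infty]$ for every $i\in I$.
\end{lemma}

\begin{proof}
Consider the compact metrizable space
$K=[0,1]\times[-\infty,\infty]^I$ and the maps
\[
X_n:[0,1]\to K,\qquad X_n(x)=\bigl(x,(g_{n,i}(x))_{i\in I}\bigr).
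\]
Let $\pi$ be a continuous map of the Cantor set $C\subseteq[0,1]$ onto
$K$. Its right inverse $s(z)=\min\pi^{-1}(z)$ is Borel, since
$\{s\le t\}=\pi(C\cap[0,t])$ is closed. Let $q_n:[0,1]\to C$ be the
quantile function of $s\circ X_n$; it is nondecreasing and has the same
distribution as $s\circ X_n$. Then $Y_n=\pi\circ q_n$ has the same
distribution as $X_n$. By Helly's theorem, a uniformly bounded sequence
of nondecreasing functions has a pointwise convergent subsequence. So
$q_n$, and with it $Y_n$, converges pointwise along a subsequence.

Let $\ph_n$ be the first coordinate of $Y_n$. It is uniformly
distributed, so it is a relabeling. The map $X_n$ takes its values in
the Borel set $\{(x,y)\in K: y_i=g_{n,i}(x)\text{ for all }i\}$, and
hence so does $Y_n$ almost everywhere. Thus the other coordinates of
$Y_n$ agree almost everywhere with the functions $g_{n,i}\circ\ph_n$.
\end{proof}

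Applying this to eigenfunctions, we get the main step of the proof.

\begin{lemma}\label{LEM:CAUCHY}
Let $2<p<\infty$, and let $u_{n,f}$ $(n\ge1,\ f\in\Fs)$ be kernels with
$\sup_n\|u_{n,f}\|_p<\infty$ for every $f$. Then there are relabelings
$\ph_n$ such that, along a subsequence, $(u_{n,f}^{\ph_n})_n$ is Cauchy
in the operator norm for every $f\in\Fs$.
\end{lemma}

\begin{proof}
Expand
$u_{n,f}=\sum_j\lambda_{n,f,j}\,\psi_{n,f,j}\otimes\psi_{n,f,j}$ as in
\eqref{EQ:SPEC}, and apply Lemma \ref{LEM:SORT} to the functions
$\psi_{n,f,j}$, indexed by the pairs $(f,j)$. Composition with $\ph_n$
preserves inner products, so it turns this expansion into an expansion
\eqref{EQ:SPEC} of $u_{n,f}^{\ph_n}$. After relabeling and passing to a
subsequence, we may therefore assume that every sequence
$(\psi_{n,f,j})_n$ converges almost everywhere in $[-\infty,\infty]$. By
diagonal selection, we may also assume that all the bounded sequences
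$(\lambda_{n,f,j})_n$ converge.

Fix $f$ and omit it from the notation. We claim that for every $j$, the
term $\lambda_{n,j}\,\psi_{n,j}\otimes\psi_{n,j}$ converges in $L^2$ as
$n\to\infty$. Its norm is $|\lambda_{n,j}|$, so this is clear if
$\lambda_{n,j}\to0$. Otherwise \eqref{EQ:EIG} shows that, for large $n$,
the functions $\psi_{n,j}$ are bounded in $L^p$. Their pointwise limit
lies in $L^p$ by Fatou's Lemma. Since $p>2$, their squares are uniformly
integrable, so they converge in $L^2$. The claim follows.

Thus the sum of the first $r$ terms of the expansion converges in $L^2$,
and hence in the operator norm. Estimating the remaining terms by
\eqref{EQ:TAIL}, we get
\[
\limsup_{m,n\to\infty}\|u_n-u_m\|_\op
\le\frac{2}{\sqrt r}\,\sup_n\|u_n\|_2 .
\]
Now let $r\to\infty$.
\end{proof}

\subsection{Existence of the limit graphon}

\begin{thm}[Kunszenti-Kov\'acs, Lov\'asz and Szegedy]\label{THM:MAIN}
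Let $\Fs$ be a countable generating subset of $\BB$. Suppose that the
$\ZZ$-graphons $W_1,W_2,\dots$ have the following properties:

\smallskip
{\rm(i)} $\sup_n\|W_n\|_p\le c_p<\infty$ for each $1\le p<\infty$;

\smallskip
{\rm(ii)} $\lim_n t(\Fb,W_n)$ exists for each $\Fs$-decorated graph
$\Fb$.

\smallskip
\noindent Then some $\ZZ$-graphon $W$ satisfies
$\lim_n t(\Fb,W_n)=t(\Fb,W)$ for all $\BB$-decorated graphs $\Fb$, and
$\|W\|_p\le c_p$ for all $1\le p<\infty$.
\end{thm}

\begin{proof}
Apply Lemma \ref{LEM:CAUCHY}, with $p=4$, to the kernels
$\langle f,W_n\rangle$ $(f\in\Fs)$. Replace $W_n$ by $W_n^{\ph_n}$; this
affects neither the hypotheses nor the conclusion. Next apply Lemma
\ref{LEM:WEAK} to the subsequence obtained. We get a $\ZZ$-graphon $W$
with $\|W\|_p\le c_p$ for all $p$, and an infinite set $S$ of indices
along which, for every $f\in\Fs$, the kernels $\langle f,W_n\rangle$ are
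Cauchy in the operator norm and tend weakly to $\langle f,W\rangle$.

The operator norm is a supremum of weakly continuous functions, so
\begin{equation}\label{EQ:OPCONV}
\|\langle f,W_n-W\rangle\|_\op
\le\liminf_{m\in S}\|\langle f,W_n-W_m\rangle\|_\op\to0
\qquad(n\in S,\ n\to\infty).
\end{equation}
Let $\Fb=(F,f)$ be an $\Fs$-decorated graph with $l$ edges. Lemma
\ref{LEM:COUNT}, with $M=c_{2l}\max_e\|f_e\|_\BB$, shows that
$t(\Fb,W_n)\to t(\Fb,W)$ along $S$. By (ii), this holds along the whole
sequence.

Finally, fix $F$. By \eqref{EQ:HOLD}, the maps
$f\mapsto t((F,f),W_n)-t((F,f),W)$ are multilinear forms on $\BB^{E(F)}$
of norm at most $2c_l^l$. They tend to $0$ for decorations from $\Fs$,
and hence for decorations from its linear span. This span is dense and
the forms are uniformly bounded, so they tend to $0$ for all decorations
from $\BB$.
\end{proof}

\section{Concluding remarks}

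\begin{rem}
Condition (ii) was not used in the proof of \eqref{EQ:OPCONV}, and
\eqref{EQ:OPCONV} extends to all $f\in\BB$ by linearity and density. So
under (i) alone, a relabeled subsequence converges in the operator norm
when tested against any element of $\BB$. The jumble norm of \cite{KLS}
is obtained by restricting $a$ and $b$ in the definition of the operator
norm to normalized indicator functions. Hence these kernels also
converge in the jumble norm, and in the still smaller cut norm. For
$\BB=\R$ and $0\le W_n\le1$, we recover the compactness theorem of
Lov\'asz and Szegedy \cite{LSz3}.
\end{rem}

\begin{rem}
The concluding remarks of \cite{KLS} ask for extensions in the direction
of \cite{BCCZ}, where only one moment is bounded. Fix $2<p<\infty$, and
require only this exponent in the definition of a $\ZZ$-graphon and in
the norm bounds. Then Theorem \ref{THM:MAIN} remains true if both (ii)
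and the conclusion are restricted to graphs $F$ with maximum degree
$\Delta<p$.

Indeed, the proofs of Lemmas \ref{LEM:WEAK} and \ref{LEM:CAUCHY} need no
change. In place of H\"older's Inequality we use, as in \cite{BCCZ},
Finner's inequality \cite{Fin}
\[
\int_{[0,1]^k}\prod_{ij\in E(F)}|w_{ij}(x_i,x_j)|\,dx
\le\prod_{e\in E(F)}\|w_e\|_\Delta.
\]
This gives \eqref{EQ:HOLD} with $\|W\|_p$ in place of $\|W\|_l$. In the
proof of Lemma \ref{LEM:COUNT}, let $M$ bound the $L^p$-norms, and set
each factor of $P$ to zero where its absolute value exceeds $R$. This
changes the factor by at most $(M^pR^{\Delta-p})^{1/\Delta}$ in
$L^\Delta$. Hence
\[
\Bigl|\int d(x_1,x_2)P(x)\,dx\Bigr|\le R^{l-1}\|d\|_\op
+2(l-1)M^{l-1}\bigl(M^pR^{\Delta-p}\bigr)^{1/\Delta}.
\]
Letting first $\|d\|_\op\to0$ and then $R\to\infty$, we see that
\eqref{EQ:OPCONV} still implies the convergence of the densities.
\end{rem}

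\end{document}
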